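\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{indep}{Independence theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\Sha}{\mathrm{III}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\loc}{loc}

\title[Tate--Shafarevich groups in anticyclotomic towers]{A short proof of the growth formula for Tate--Shafarevich groups in supersingular anticyclotomic towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

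\begin{document}

\begin{abstract}
Lei, Lim and M\"uller gave an asymptotic formula for the Tate--Shafarevich groups of a $p$-supersingular elliptic curve in an anticyclotomic $\Z_p$-extension. We give a short proof that uses neither signed Selmer groups nor $p$-adic $L$-functions. One duality count reduces the formula to the eventual $2$-periodicity of a local index. This index is bounded, and the trace map shows that it is eventually monotone along each parity. The proof also shows that the two $\mu$-invariants in the formula are equal, and it does not require the Tate--Shafarevich groups to be finite.
\end{abstract}

\maketitle

\section{Introduction}

Let $E/\Q$ be an elliptic curve of conductor $N$, and let $p\ge5$ be a prime of good supersingular reduction, so that $a_p(E)=0$. Write $N=MD$, where $D$ is a square-free product of an even number of primes. Let $K$ be an imaginary quadratic field in which the primes dividing $pM$ split and those dividing $D$ are inert. Let $K_\infty=\bigcup K_n$ be its anticyclotomic $\Z_p$-extension, and assume that the two primes $v,\bar v$ above $p$ are totally ramified in $K_\infty$. Let $p^{e_n}$ be the order of the quotient of $\Sha(E/K_n)[p^\infty]$ by its maximal divisible subgroup.

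\begin{theorem}\label{main}
Suppose that $E$ has no complex multiplication. There are integers $\mu,\lambda^+,\lambda^-,\nu$ such that, for all large $n$,
\[
e_n=\mu p^n+\Big\lfloor\frac n2\Big\rfloor\lambda^++\Big\lfloor\frac{n+1}2\Big\rfloor\lambda^-+\nu .
\]
\end{theorem}

\subsection*{Previous results}
The cyclotomic analogue is due to Kobayashi \cite{Ko}. For $D=1$, \c Ciperiani \cite{Ci} proved that $\Sha(E/K_\infty)[p^\infty]$ is cotorsion. Matar \cite{Ma} proved that all the groups $\Sha(E/K_n)[p^\infty]$ vanish if $D=1$ and $p$ divides neither the basic Heegner point nor the Tamagawa numbers.

The best known result is Theorem~A of Lei, Lim and M\"uller \cite{LLM}. It assumes that $G_\Q\to\mathrm{Aut}(T_pE)$ is surjective and that every $\Sha(E/K_n)[p^\infty]$ is finite. Its conclusion is the formula above with $\mu p^n$ replaced by
\[
\mu^+\sum_{k\le n,\ k\text{ even}}\phi(p^k)\;+\;\mu^-\sum_{k\le n,\ k\text{ odd}}\phi(p^k),
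\]
where $\phi$ is Euler's function. Surjectivity excludes complex multiplication, and $\sum_{k=0}^n\phi(p^k)=p^n$. So Theorem~\ref{main} contains that theorem and adds that one may take $\mu^+=\mu^-$. The later papers \cite{IL,Mu} treat other settings, and I know of no other proof in this one.

\subsection*{What is new}
The proof in \cite{LLM} first shows that the BDP Selmer group is cotorsion and satisfies a control theorem. This uses signed Selmer groups, their coranks \cite{LV}, a $p$-adic $L$-function and an explicit reciprocity law \cite{CW}. It then compares that group with $\Sha$. Its longest part analyses the error term through plus and minus modules over the Iwasawa algebra. Two arguments replace these steps.
\begin{enumerate}
\item The error term is governed by one integer $a_n$ at each level. We show that $a_n$ is bounded and that $a_n\ge a_{n-2}$ for large $n$ (\S\ref{s:index}).
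\item We compare $\Sha$ with a group defined by a single local condition, taken from a fixed layer. This group satisfies exact control by inflation--restriction, and we need not know in advance that it is cotorsion (\S\ref{s:count}). The comparison is a variant of \cite[Proposition~3.2.1]{JSW} and \cite[\S5]{LLM}.
\end{enumerate}

We quote two deep theorems. One is Kolyvagin's theorem at finite level. The other is the theorem of Hida and Burungale on the independence of modular forms mod $p$, which takes the place of the Cornut--Vatsal non-vanishing theorem used in \cite{LLM}. The final remark explains why we use an input mod $p$. No result of \cite{LLM} is used.

\section{Notation and inputs}

Write $\len$ for length over $\Z_p$, $Y^\vee$ for the Pontryagin dual of $Y$, and $Y^\wedge$ for its $p$-adic completion. Let $\gamma$ generate $\Gamma=\Gal(K_\infty/K)$ topologically. Put
\[
\Gamma_n=\Gamma^{p^n},\quad T=\gamma-1,\quad \Lambda=\Z_p[[T]],\quad \omega_n=\gamma^{p^n}-1,\quad \Phi_n=\omega_n/\omega_{n-1}\quad(n\ge1).
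\]
The element $\Phi_n$ acts at level $n$ as the trace to level $n-1$, and at level $n-1$ as multiplication by $p$. It is an Eisenstein polynomial:
\begin{equation}\label{eis}
\Phi_n=T^{\phi(p^n)}+p\cdot(\text{a unit of }\Lambda).
\end{equation}
Thus $\Lambda/\Phi_n$ is a discrete valuation ring with uniformizer $T$ and residue field $\F_p$.

Let $K_\Sigma$ be the maximal extension of $K$ unramified outside $Np$. Put
\[
H_n=H^1(K_\Sigma/K_n,E[p^\infty]),\qquad \Sel_n=\Sel_{p^\infty}(E/K_n),\qquad L_n=E(K_{n,v})^\wedge ,
\]
and let $S_n=\varprojlim_j\Sel_{p^j}(E/K_n)$ be the compact Selmer group.

Since $\#E(\F_p)=p+1$, the module $L_n$ is the group of points of the formal group, and $E(\Q_p)[p]=0$. As $\Gamma$ is pro-$p$, the curve has no $p$-torsion over $K_{\infty,v}$, $K_{\infty,\bar v}$ or $K_\infty$. Hence restriction maps on $H^1$ are injective in these three towers, and we treat them as inclusions. Moreover:
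\begin{itemize}
\item $H_n=H_\infty^{\Gamma_n}$, so $H_\infty^\vee$ is finitely generated over $\Lambda$ by Nakayama's lemma;
\item $S_n$ is the Tate module of $\Sel_n$, so $V_n=S_n\otimes\Q_p/\Z_p$ is the maximal divisible subgroup of $\Sel_n$, and $\len(\Sel_n/V_n)=e_n$;
\item $S_n/S_m$ and $L_n/L_m$ are torsion-free for $m\le n$.
\end{itemize}
In particular $S_n/S_{n-1}$ and $L_n/L_{n-1}$ are free over $\Lambda/\Phi_n$. The latter has rank one, because $L_n$ has $\Z_p$-rank $p^n$.

\medskip\noindent\textbf{(A) Local points} \cite[Theorem~4.5]{IP}.
There are $d_n\in L_n$ such that, for $n\ge2$,
\[
\Phi_nd_n=-d_{n-2}\qquad\text{and}\qquad L_n=\Lambda d_n+\Lambda d_{n-1}.
\]

\noindent\textbf{(B) The Cassels--Poitou--Tate sequence} (see \cite[\S2]{IP}).
The sequence
\[
0\to\Sel_n\to H_n\to\bigoplus_{w\mid Np}\big(E(K_{n,w})^\wedge\big)^\vee\to S_n^\vee
\]
is exact. The middle map is given by the local Tate pairings, under which restriction is adjoint to trace. Its $w$-component kills a class exactly when that class lies in the Kummer image at $w$.

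\medskip\noindent\textbf{(C) Iwasawa's growth lemma} \cite[\S13.3]{Wa}.
Let $Y$ be a discrete $\Lambda$-module with $Y^\vee$ finitely generated. If $Y^{\Gamma_n}/Y^{\Gamma_{n-1}}$ is finite for all $n>n_0$, then there are integers $\mu_Y,\lambda_Y$ such that its length is $\mu_Y\phi(p^n)+\lambda_Y$ for large $n$. This is the usual lemma applied to $Z=\omega_{n_0}Y^\vee$, since $Y^{\Gamma_n}/Y^{\Gamma_{n_0}}$ is dual to $Z/(\omega_n/\omega_{n_0})Z$.

\medskip\noindent\textbf{(H) Heegner points.}
The Heegner points $z_n\in E(K_n)$, normalized as in \S\ref{s:heegner}, have the following properties.
\begin{itemize}
\item[(H1)] $\Phi_nz_n=-z_{n-2}$ for $n\ge2$.
\item[(H2)] Let $\chi$ be a character of $\Gal(K_n/K)$. If the $\chi$-component of $z_n$ in $E(K_n)\otimes\mathbf C$ is non-zero, then the $\chi$-part of $E(K_n)$ has rank one and that of $\Sha(E/K_n)$ is finite.
\item[(H3)] $z_n\notin pL_n$ for all large $n$.
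\end{itemize}
Property (H1) is the usual norm relation. Property (H2) is Kolyvagin's theorem in the form due to Nekov\'a\v r \cite[Theorem~3.2]{Ne}; this is where we use that $E$ has no complex multiplication. Property (H3) is in substance the vanishing of an analytic $\mu$-invariant, due to Hsieh \cite{Hs} and Burungale \cite[Theorem~B]{Bu}. The latter result is stated for square-free $N$, so we prove (H3) in our generality in \S\ref{s:heegner}.

\section{The local index is eventually periodic}\label{s:index}

\begin{lemma}\label{bounded}
There is $n_0$ such that, for $n>n_0$, the map
\[
\loc_v\colon S_n/S_{n-1}\to L_n/L_{n-1}
\]
is injective, and the length $a_n$ of its cokernel is bounded independently of $n$.
\end{lemma}

\begin{proof}
Fix a parity. By (H3), choose $m$ of that parity with $z_m\notin pL_m$. Let $n>m$ have the same parity, and suppose that
\[
z_n\in T^{p^m}\Lambda d_n+L_{n-1}.
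\]
Multiply by $\Phi_n\Phi_{n-2}\cdots\Phi_{m+2}$. By (H1) and (A), we get $z_m\in T^{p^m}\Lambda d_m+pL_{n-1}$. Since $T^{p^m}\equiv\omega_m\pmod p$ and $\omega_md_m=0$, this gives $z_m\in pL_{n-1}\cap L_m=pL_m$, a contradiction.

Thus $z_n$ generates a submodule of colength less than $p^m$ in $L_n/L_{n-1}=(\Lambda/\Phi_n)d_n$, and $a_n<p^m$. In particular, no non-zero multiple of $z_n$ lies in $E(K_{n-1})$. So the $\chi$-component of $z_n$ is non-zero for one, and by conjugacy for every, character $\chi$ of order $p^n$. By (H2), $S_n/S_{n-1}$ has rank one over $\Lambda/\Phi_n$. A non-zero map between free modules of rank one over a domain is injective.
\end{proof}

\begin{lemma}\label{periodic}
For large $n$, the integer $a_n$ depends only on the parity of $n$.
\end{lemma}

\begin{proof}
Let $C_n=\coker(S_n\to L_n)$. By Lemma~\ref{bounded} and the snake lemma, for $n>n_0$ we have $C_{n-1}\subset C_n$ and $\len(C_n/C_{n-1})=a_n$.

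Let $n$ be large. The module $Q=C_{n-1}/C_{n-3}$ has bounded length, so it is killed by $T^{\phi(p^{n-2})}$. By (A), it is generated by the classes of $d_{n-1}$ and $d_{n-2}$, which are killed by $\Phi_{n-1}$ and $\Phi_{n-2}$ respectively. Now \eqref{eis} shows that $pQ=0$.

Multiplication by $\Phi_n$ maps $C_n$ into $C_{n-1}$ and equals $p$ on $C_{n-1}$. It therefore induces a map $C_n/C_{n-1}\to Q$. This map sends the generator $d_n$ to $-d_{n-2}$, so its image is $C_{n-2}/C_{n-3}$. Hence $a_n\ge a_{n-2}$. A bounded non-decreasing sequence of integers is eventually constant.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:count}

Let $\cL_n=E(K_{n,\bar v})\otimes\Q_p/\Z_p$, viewed in $H^1(K_{\infty,\bar v},E[p^\infty])$. With $n_0$ as in Lemma~\ref{bounded}, put
\[
R_n=\{c\in H_n:\loc_{\bar v}c\in\cL_{n_0}\},\qquad R_n'=R_n\cap\Sel_n,\qquad F_n=\bigoplus_{w\mid N}E(K_{n,w})[p^\infty]
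\]
for $n\ge n_0$. Let $R_\infty$ and $F_\infty$ be the direct limits. Then $R_n=R_\infty^{\Gamma_n}$ and $F_n=F_\infty^{\Gamma_n}$. The group $F_n$ is finite and equals $\bigoplus_{w\mid N}E(K_{n,w})^\wedge$. Both $R_\infty^\vee$ and $F_\infty^\vee$ are finitely generated over $\Lambda$, the first as a quotient of $H_\infty^\vee$ and the second by Nakayama's lemma. For $n>n_0$ put
\[
b_n=\len(R_n/R_{n-1}),\qquad f_n=\len(F_n/F_{n-1}).
\]
We compute $b_n$ from the subgroup $R_n'$ and the quotient $R_n/R_n'$.

\medskip\noindent\emph{The subgroup.}
By complex conjugation, Lemma~\ref{bounded} also holds at $\bar v$, with the same $a_n$. Tensoring with $\Q_p/\Z_p$ shows that $V_n/V_{n-1}\to\cL_n/\cL_{n-1}$ is surjective, with kernel of length $a_n$. By induction,
\begin{equation}\label{onto}
V_n/V_{n_0}\to\cL_n/\cL_{n_0}\quad\text{is surjective, with kernel of length }\textstyle\sum_{n_0<j\le n}a_j .
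\end{equation}
The group $R_n'/V_{n_0}$ is the kernel of $\Sel_n/V_{n_0}\to\cL_n/\cL_{n_0}$, so it has length $e_n+\sum_{n_0<j\le n}a_j$. Therefore
\begin{equation}\label{sub}
\len(R'_n/R'_{n-1})=e_n-e_{n-1}+a_n .
\end{equation}

\noindent\emph{The quotient.}
By \eqref{onto}, we have $R_n+\Sel_n=\{c\in H_n:\loc_{\bar v}c\in\cL_n\}$. So (B) identifies $R_n/R_n'=(R_n+\Sel_n)/\Sel_n$ with the kernel of $(L_n\oplus F_n)^\vee\to S_n^\vee$. That is,
\[
R_n/R_n'\cong P_n^\vee,\qquad\text{where }P_n=\coker(S_n\to L_n\oplus F_n).
\]
Under this identification, the map $R_{n-1}/R'_{n-1}\to R_n/R'_n$ is dual to the trace $P_n\to P_{n-1}$.

For a map with finite kernel and cokernel, call $\len\coker-\len\ker$ its \emph{index}. The index is additive in compositions and in short exact sequences, and it changes sign under duality.

By Lemma~\ref{bounded}, the map $S_n/S_{n-1}\to L_n/L_{n-1}\oplus F_n/F_{n-1}$ is injective, with cokernel of length $a_n+f_n$. By the snake lemma, so is the natural map $P_{n-1}\to P_n$. In particular the $\Z_p$-rank $r$ of $P_n$ is independent of $n\ge n_0$. The composite of $P_{n-1}\to P_n$ with the trace is multiplication by $p$, which has index $r$. So the trace has finite kernel and cokernel, and its index is $r-a_n-f_n$. Hence $R_{n-1}/R'_{n-1}\to R_n/R'_n$ has index $a_n+f_n-r$.

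\medskip\noindent\emph{Conclusion.}
Adding this index to \eqref{sub}, we find that $b_n$ is finite and that
\begin{equation}\label{key}
e_n-e_{n-1}=b_n-f_n-2a_n+r\qquad(n>n_0).
\end{equation}
Apply (C) to $R_\infty$ and $F_\infty$, and apply Lemma~\ref{periodic} to $a_n$. We obtain integers $\mu,\lambda^\pm$ such that
\[
e_n-e_{n-1}=\mu\,\phi(p^n)+\lambda^{\pm}
\]
for large $n$, where $\pm$ is the sign of $(-1)^n$. Summing over $n$ proves Theorem~\ref{main}.\qed

\section{The Heegner points}\label{s:heegner}

It remains to fix the points $z_n$ and to prove (H3). We follow Hida's method \cite{Hi}, as do \cite{Hs,Bu}, but apply it directly to the points. This section is independent of \S\S\ref{s:index}--\ref{s:count}.

\subsection*{The parametrization}
Let $B$ be the indefinite quaternion algebra of discriminant $D$, and $\cR\subset B$ an Eichler order of level $M$. Let $X$ be the associated Shimura curve, which is $X_0(N)$ if $D=1$. It has good reduction at $p$. Let $J$ be its Jacobian, and $\omega_E$ a N\'eron differential on $E$.

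The $G_\Q$-module $E[p]$ is irreducible because $p$ is supersingular. So the optimal quotient of $J$ in the isogeny class of $E$ has an isogeny to $E$ of degree prime to $p$. The resulting map $\pi\colon J\to E$ satisfies $\pi^*\omega_E\not\equiv0\pmod p$, by the exactness of N\'eron models \cite[\S7.5, Theorem~4]{BLR}. Irreducibility also gives a prime $q\nmid Np$ with $a_q(E)\not\equiv q+1\pmod p$. Writing $\mathrm T_q$ for the Hecke correspondence, define
\[
\varphi\colon X\to E,\qquad \varphi(y)=\pi\big((\mathrm T_q-q-1)y\big).
\]
This map extends over $\Z_p$. It satisfies $\varphi^*\omega_E\not\equiv0\pmod p$ and, extended additively to divisors, $\varphi(\mathrm T_py)=a_p(E)\varphi(y)=0$.

\subsection*{The points}
Embed $K$ in $B$ with $K\cap\cR=\cO_K$. Identify $\cR\otimes\Z_p$ with $M_2(\Z_p)$ so that $K\otimes\Q_p$ is diagonal. Let $\tau$ be the point of the upper half plane fixed by $K^\times$. For $g\in\widehat B^\times$, write $[\tau,g]$ for the corresponding CM point. By Shimura reciprocity, an idele $a\in\widehat K^\times$ acts by $[\tau,g]\mapsto[\tau,ag]$. Explicit matrices below are placed at $p$.

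The union of the ring class fields of $p$-power conductor has Galois group
\[
\cG=\widehat K^\times\Big/K^\times\,\Z_p^\times\prod_{\ell\ne p}(\cO_K\otimes\Z_\ell)^\times
\]
over $K$. The kernel of $\cG\to\Gamma$ is the torsion subgroup $\Delta$ of $\cG$, which is finite. For $u\in\Z_p^\times$, let $[u]$ be the idele $\mathrm{diag}(u,1)$. Total ramification means that $u\mapsto[u]$ identifies $1+p\Z_p$ with $\Gamma$. Put
\[
x_s=\Big[\tau,\begin{pmatrix}p^s&1\\0&1\end{pmatrix}\Big],\qquad z_n=\sum_{\delta\in\Delta}\varphi(x_{n+1})^\delta\in E(K_n).
\]
For $n\ge2$, the divisor $\mathrm T_px_n$ is the sum of $x_{n-1}$ and the $p$ conjugates of $x_{n+1}$ under $[1+p^n\Z_p]$. This gives (H1).

\subsection*{Serre--Tate coordinates}
Let $k=\overline\F_p$ and $W=W(k)$, and fix a $p$-adic embedding of $\overline\Q$ inducing $v$. Let $\widetilde X$ over $W$ be the tower of Shimura curves above $X$ obtained by adding level structure prime to $Dp$, with any cusps removed. The prime-to-$p$ ideles of $B$ act on it by right translation.

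The reduction $x\in\widetilde X(k)$ of $[\tau,1]$ is ordinary, since $p$ splits in $K$. Serre--Tate theory parametrizes its formal neighbourhood by a point $x(t)\in\widetilde X(W[[t-1]])$. We use two standard properties of this coordinate (see \cite{Ka}, \cite[\S3]{CH} and \cite[\S3]{Bu}).
\begin{itemize}
\item[(S1)] If $\alpha\in K^\times$ is prime to $p$, then translation by its prime-to-$p$ component fixes $x$ and acts by $t\mapsto t^{u}$, where $u=(\alpha/\bar\alpha)^{\pm1}$.
\item[(S2)] For a suitable ordering of the diagonal entries above, and suitable primitive $p^s$-th roots of unity $\zeta_s$, we have
\[
x(\zeta_s^b)=\Big[\tau,\begin{pmatrix}1&b/p^s\\0&1\end{pmatrix}\Big]\qquad(b\in\Z_p).
\]
\end{itemize}
A regular differential on $\widetilde X_k$, that is, a modular form mod $p$ of weight two, pulls back under $x(t)$ to $h(t)\,dt/t$. We call $h\in k[[t-1]]$ its \emph{expansion} at $x$.

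\begin{indep}
Let $u_1,\dots,u_m\in\Z_p^\times$, and suppose that no ratio $u_i/u_j$ with $i\ne j$ has the form $\alpha/\bar\alpha$ with $\alpha\in K^\times$. Let $h_1,\dots,h_m$ be expansions at $x$ of differentials on $\widetilde X_k$. If $\sum_ih_i(t^{u_i})=0$, then every $h_i$ is constant.
\end{indep}

This is the weight-two case of the linear independence theorem of Hida \cite[Theorem~3.20 and Corollary~3.21]{Hi} for $D=1$, and of Burungale \cite[\S4]{Bu} for $D>1$. Both rest on work of Chai. It is a statement about the whole tower, and involves neither $E$ nor $M$.

As in \cite{CV}, the primes $\ell$ ramified in $K$ need separate treatment. They do not divide $Np$. For each of them, choose a uniformizer $\varpi_\ell$ of $K\otimes\Q_\ell$. The following is a form of Ihara's lemma; compare \cite{DT}.

\begin{lemma}\label{ihara}
The differential $\eta=\prod_{\ell}(1+\varpi_\ell^*)\,\varphi^*\omega_E$ on $\widetilde X_k$ has non-constant expansion at $x$.
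\end{lemma}

\begin{proof}
Let $\theta$ be obtained from $\varphi^*\omega_E$ by applying some of the factors $1+\varpi_\ell^*$. Then $\theta$ is the pullback of $\omega_E$ under a map to $E$ from a Shimura curve of Eichler level, whose special fibre is irreducible. The Cartier operator kills $\omega_E$, because $E$ is supersingular, and it fixes $dt/t$. So if $\theta$ has constant expansion at some ordinary point, then that constant is zero, and $\theta=0$.

By induction, it is therefore enough to show that $\theta+\varpi_\ell^*\theta=0$ implies $\theta=0$, where $\ell$ is a ramified prime not yet used in $\theta$. In that case the space $k\theta$ is stable under $\mathrm{GL}_2(\Z_\ell)$ and $\varpi_\ell$, which generate $\mathrm{GL}_2(\Q_\ell)$. So the commutator subgroup $\mathrm{SL}_2(\Q_\ell)$ fixes $\theta$.

Choose an imaginary quadratic field $K'$ in which the primes dividing $\ell pM$ split and those dividing $D$ are inert. Let $x'$ be the ordinary point attached to $K'$ as above, and $h$ the expansion of $\theta$ at $x'$. Choose $\alpha\in\cO_{K'}[1/\ell]^\times$ of norm one and infinite order. After replacing $\alpha$ by a power, we may assume that $\alpha\equiv1\pmod p$ and that its prime-to-$p$ component fixes $\theta$. By (S1) for $K'$, the series $h$ is invariant under $t\mapsto t^{\alpha^2}$, an automorphism of infinite order. So $h$ is constant, since otherwise $k((t-1))$ would be finite over the fixed field. Hence $\theta=0$.
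\end{proof}

\begin{proof}[Proof of \textup{(H3)}]
Let $I\subset\cG$ be the image of the prime-to-$p$ ideles. By the formula for $\cG$, it is the group of fractional ideals prime to $p$, modulo those generated by rational numbers. So its torsion subgroup $I\cap\Delta$ is an $\F_2$-vector space with basis the $\varpi_\ell$.

Choose representatives of $\Delta/(I\cap\Delta)$ and write them as $c_i[u_i]$, where $c_i$ is an idele prime to $Dp$, $u_i\in\Z_p^\times$, and $c_1=u_1=1$. If a unit $u$ has the form $\alpha/\bar\alpha$, then $[u]\in I$. So the $u_i$ satisfy the hypothesis of the independence theorem. Define
\[
G(t)=\sum_i\sum_{\varpi}\varphi\big(x(t^{u_i})\,c_i\varpi\big)\in E(W[[t-1]]),
\]
where $\varpi$ runs over all products of distinct $\varpi_\ell$, including the empty product. Write $G^*\omega_E=g(t)\,dt/t$. Since $\omega_E$ is translation invariant,
\[
g(t)\equiv\sum_iu_i\,h_i(t^{u_i})\pmod p,
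\]
where $h_i$ is the expansion of $c_i^*\eta$ at $x$. By Lemma~\ref{ihara}, $h_1$ is not constant. Hence $g\not\equiv0\pmod p$.

Let $n\ge1$ and $\zeta=\zeta_{n+1}$. By (S2), the image of $x(\zeta)$ in $X$ is a Galois conjugate of $x_{n+1}$, and its conjugate under $c_i\varpi[u_i]$ is the image of $x(\zeta^{u_i})c_i\varpi$. So $G(\zeta)$ is a $\Gamma$-conjugate of $z_n$.

Suppose that $z_n\in pL_n$. The same then holds for its conjugates. By local class field theory, $K_{n,v}\subset W[\zeta][1/p]$. So $G(\zeta)=pP$ for some $P\in E(W[\zeta])$. As in \cite{Fo}, we pull $\omega_E$ back along these points:
\[
g(\zeta)\,d\zeta/\zeta=G(\zeta)^*\omega_E=p\,P^*\omega_E\qquad\text{in }\Omega^1_{W[\zeta]/W}.
\]
Now $W[\zeta]/p=k[t]/(t-1)^{\phi(p^{n+1})}$. The exponent is divisible by $p$, so the module of differentials of this $k$-algebra is free on $dt/t$. Thus $(t-1)^{\phi(p^{n+1})}$ divides $g$ mod $p$. Since $g\not\equiv0\pmod p$, this happens for only finitely many $n$.
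\end{proof}

\begin{remark}
Non-vanishing of the Heegner points in characteristic zero would not formally suffice in \S\ref{s:index}. Let $s_n=\phi(p^n)+\phi(p^{n-2})+\cdots$, summed over positive exponents. By the presentation of $L_n$ in \cite[Proposition~4.11]{IP}, there is a $\Lambda$-linear map
\[
\textstyle\bigcup_nL_n\to\F_p((T))/\F_p[[T]],\qquad d_n\mapsto(-1)^{\lfloor n/2\rfloor}T^{-s_n}.
\]
Let $S_n^\circ$ be its kernel on $L_n$. Then $S_n^\circ/S_{n-1}^\circ$ is free of rank one over $\Lambda/\Phi_n$. The elements $pd_n\in S_n^\circ$ satisfy (H1) and are non-zero in this quotient. Yet the analogue of $a_n$ is
\[
s_n-s_{n-1}=\tfrac{p}{p+1}\,\phi(p^n)+O(1).
\]
In view of \eqref{key}, such growth would be incompatible even with the formula of \cite{LLM}, whose coefficients $\mu^\pm$ are integers. In this example $S_n^\circ$ is not the sum of its plus and minus parts. So the decomposition of Mordell--Weil groups used in \cite[\S6.2]{LLM} is not a formal consequence of the local one. In our proof, (H3) is what excludes the example.
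\end{remark}

\end{document}
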